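\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{int}

\title[Lifting curves of any topology]{Lifting pseudo-holomorphic curves of any
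topology to the symplectisation of $P\times\R$ and transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a closed Legendrian submanifold of the contactisation of an
exact symplectic manifold $P$, and let $J$ be any compatible almost complex
structure on $P$. A $J$-holomorphic curve with boundary on the projection of
$\Lambda$ lifts to the symplectisation precisely when finitely many explicit
periods vanish. We show that, after an arbitrarily small perturbation of
$\Lambda$ and with $J$ unchanged, the periods are transverse to zero and the
cylindrical lift of $J$ is regular at every curve that is not a multiple cover.
The dimension, the genus, and the numbers of boundary components and of positive
punctures are all arbitrary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

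The invariants that symplectic field theory \cite{EGH} attaches to a Legendrian
submanifold $\Lambda$ are counts of pseudo-holomorphic curves in the
symplectisation with boundary on $\R\times\Lambda$. The most basic one is the
Chekanov-Eliashberg algebra, which uses discs with one positive puncture. In a
contactisation
\[(P\times\R,\ \lambda:=dz+\theta)\]
of an exact symplectic manifold $(P,d\theta)$ this algebra has two
constructions. One counts polygons in $P$ with boundary on the projection of
$\Lambda$ \cite{Ch,EES1,EES2}, and the other counts discs in the symplectisation
\cite{Ek}.

The two counts were identified by Etnyre, Ng and Sabloff \cite{ENS} for $P=\C$,
and by Dimitroglou Rizell \cite[Theorem 2.1]{DR} in general. The latter theorem
starts from an almost complex structure $J$ on $P$ which is regular, and
integrable near the double-points of the projection. It makes two assertions
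about discs with one positive puncture. Every polygon has a lift, unique up to
translation, which is holomorphic for the cylindrical lift $\wt J$ of $J$; and
$\wt J$ is regular.

The rest of symplectic field theory involves curves with more positive punctures
and more topology; see \cite{EN} for the case of knot contact homology. For links
in $\C\times\R$, Avdek \cite{Av} showed that lifting a curve with domain $\Sigma$
is obstructed by a class in $H^1(\Sigma;\R)$, and he pointed out that this
description extends to contactisations of Liouville domains. Dukic \cite{Du} used
the obstruction for annuli to extend the Chekanov-Eliashberg algebra of a knot in
$\C\times\R$, and proved that the discs and annuli in her construction are regular
when the knot is generic.

This leaves the question of whether $\wt J$ can be made regular in general. The
transversality theory for generic cylindrical almost complex structures \cite{Dr}
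does not answer it, since its perturbations destroy the holomorphic projection to
$P$. A perturbation that keeps the projection is invariant in two directions and
only sees the projected curve. If $\dim P=2$, that curve may well have no
injective points without being a multiple cover. We answer the question for all
curves that are not multiple covers, in all dimensions. It turns out that $J$
need not be perturbed at all.

\section{Results}

Throughout, $(P,\omega=d\theta)$ is an exact symplectic manifold without
boundary, of dimension $2n\ge2$, and $J$ is an \emph{arbitrary} smooth compatible
almost complex structure on it. We let $\Lambda\subset P\times\R$ be a closed
Legendrian submanifold, possibly disconnected. We assume that it is chord-generic,
so that the self-intersections of its projection $L\subset P$ form a finite set
$\mathcal Q$ of transverse double-points.

Let $r$ be the first coordinate of $\R\times P\times\R$. The cylindrical lift
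$\wt J$ is determined by the conditions that $\wt J\partial_r=\partial_z$, that
$\wt J$ preserves the contact planes, and that the projection $\pi_P$ to $P$ is
holomorphic.

\subsection{Lifting curves to the symplectisation}

A \emph{type} consists of a compact connected oriented surface $\Sigma$ with
non-empty boundary and a finite set $\Gamma\subset\partial\Sigma$ of punctures,
each labelled by a Reeb chord and a sign. We write $\M$ and $\wt\M$ for the moduli
spaces of curves of a given type in $P$ and in the symplectisation. The complex
structure of the domain is allowed to vary, and maps with constant projection to
$P$ are left out. Section \ref{sec:def} contains the precise definitions,
including those of the linearised operators $D$ and $\wt D$. A curve is
\emph{regular} if its linearised operator is onto.

A curve is \emph{multiply covered} if it is the composition of a holomorphic map
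$\varphi\colon(\Sigma,\partial\Sigma)\to(S,\partial S)$ of degree at least two with
a curve whose domain is $S$. Otherwise it is \emph{primitive}. A primitive curve
is not required to have injective points.

Let $\mathcal H$ be the space of holomorphic one-forms on $\Sigma$ that are real on
$T\partial\Sigma$. By Hodge theory on the double, $\psi\mapsto[\im\psi]$ identifies
$\mathcal H$ with $H^1(\Sigma,\partial\Sigma;\R)$, so that
$\mathcal H^*=H^1(\Sigma;\R)$. For $u\in\M$, let $z_u$ be the $z$-coordinate of the
lift of its boundary to $\Lambda$. The \emph{period} $\Per(u)\in H^1(\Sigma;\R)$
is defined by
\[\Per(u)(\psi):=\int_\Sigma u^*\theta\wedge\re\psi+\int_{\partial\Sigma}z_u\,\psi,
\qquad\psi\in\mathcal H.\]

\begin{theorem}\label{thm:lift}
For every type, $\pi_P$ induces a homeomorphism
\[\wt\M/\R\to\Per^{-1}(0)\subset\M.\]
A curve $\wt u$ is primitive if and only if its projection $u$ is, and their
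linearised operators fit into an exact sequence
\[0\to\R\to\ker\wt D\to\ker D\xrightarrow{d\Per}H^1(\Sigma;\R)
\to\coker\wt D\to\coker D\to0.\]
\end{theorem}

For discs the period vanishes. Thus every polygon lifts, with no hypothesis on $J$
or on the number of positive punctures, and the lift is regular exactly when the
polygon is. This contains \cite[Theorem 2.1]{DR}. In general, $\Per$ is an
explicit form of the obstruction of \cite{Av}.

We now come to the main result. Fix a compact neighbourhood $K\subset P$ of $L$.
Let $\mathcal G$ be the group of diffeomorphisms of $P\times\R$ that preserve
$\lambda$ and are the identity outside $K\times\R$. Its elements have the form
$\Phi(p,z)=(\phi(p),z+c(p))$, and the $C^\infty$-topology makes it a separable,
completely metrisable group. If $\Phi$ is close to the identity, then
$\Phi(\Lambda)$ is Legendrian isotopic to $\Lambda$.

\begin{theorem}\label{thm:main}
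For every compatible $J$ there is a residual, and hence dense, set of
$\Phi\in\mathcal G$ such that the following holds for $\Phi(\Lambda)$, for all
types at once.
\begin{enumerate}
\item Every primitive $J$-holomorphic curve in $P$ is regular.
\item Every primitive $\wt J$-holomorphic curve in the symplectisation is regular.
\item Near every primitive curve, $\Per$ is transverse to zero, and $\pi_P$ is a
diffeomorphism from $\wt\M/\R$ onto the submanifold $\Per^{-1}(0)\subset\M$ of
codimension $1-\chi(\Sigma)$.
\end{enumerate}
\end{theorem}

The two theorems are proved in Sections \ref{sec:lift} and \ref{sec:trans}.

\begin{remark}
Several ingredients have earlier sources. Treating the lift as a linear problem in
the fibre goes back to \cite{ENS,DR}; compare also \cite{DL} for
prequantisations. Perturbing the boundary condition in order to achieve
transversality is due to Oh \cite{Oh}, and was adapted to polygons with one
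positive puncture in \cite{EES1}. The overlap relation of Section \ref{sec:sheets}
is that of Lazzarini \cite{La}, who proved that for generic $J$ and $n\ge3$ a disc
is simple or multiply covered. This was extended to $n=2$ by Zehmisch \cite{Ze},
and to immersed Lagrangians with $n\ge3$ by Perrier \cite{Pe}.

We replace their dimension counts by a local statement, Lemma \ref{lem:osc}, in the
spirit of the fact that a generic smooth function is nowhere analytic. Even at an
injective point, our perturbations do not force an element of $\coker\wt D$ to
vanish. They only impose a differential equation on it. We rule out the solutions
by their asymptotics at a puncture when $n\ge2$, and by analytic continuation and
a free boundary problem when $n=1$.
\end{remark}

\subsection{Applications and examples}

A holomorphic map $\varphi$ of degree $d$ as above is unbranched along the
boundary, so each puncture of $S$ has exactly $d$ preimages. We obtain the
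following.

\begin{corollary}
Consider a type for which the multiplicities of the labels have greatest common
divisor one, for instance any type with one positive puncture. For $\Phi$ as in
Theorem \ref{thm:main}, the whole of $\M$ and of $\wt\M$ is transversely cut out,
and $\pi_P$ embeds $\wt\M/\R$ in $\M$ with codimension $1-\chi(\Sigma)$.
\end{corollary}

Theorem \ref{thm:main} applies in particular to the standard complex structure on
$P=\C^n$. One can also keep $\Lambda$ fixed, by passing to $J'=\phi^*J$.

\begin{corollary}
Given $\Lambda$ and $J$, the conclusions of Theorem \ref{thm:main} hold for
$\Lambda$ and a compatible $J'$ which is arbitrarily $C^\infty$-close to $J$, equal
to $J$ outside $K$, and integrable if $J$ is.
\end{corollary}

We make no claims about compactness or gluing. The next two examples show that
neither restriction in Theorem \ref{thm:main} can be removed.

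\begin{example}
Regularity and integrability of $J$ do not suffice beyond discs; compare
\cite[Section 5]{Av}. Let $P=\R/\Z\times\R$ and $\theta=-y\,dx$. Let
$L_0=\{y=0\}$, and let $L_1\subset\{y>0\}$ wind once around $P$ with one curl on its
upper side. If the curl has the same area as the region between $L_0$ and $L_1$,
then $L_1$ is exact. Fix a Legendrian lift of $L_1$, and lift $L_0$ to height $c$.

The region between the two curves is a holomorphic annulus $u$ with one puncture.
It is isolated in $\M$, since a nearby curve covers the same region with degree
one. It is regular, as is every curve in a surface (Remark \ref{rem:auto}), so
$\ker D=0$. A generator $\psi$ of $\mathcal H$ has non-zero integral over each
boundary circle. Hence $\Per(u)$ is a non-constant affine function of $c$. The
annulus lifts for exactly one value of $c$, and then $\coker\wt D\cong\R$.
\end{example}

\begin{example}
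Let $k$ be even. The double covers of a given curve in the symplectisation with
$k$ interior branch points form a family of dimension $2k$. The topology of the
domain enters the index through the Riemann-Roch term $(n-2)\chi(\Sigma)$, so their
index is $C+(2-n)k$ with $C$ independent of $k$. For large $k$ they are therefore
not regular, whatever $J$ and $\Lambda$ are.
\end{example}

\section{General definitions}\label{sec:def}

\subsection{The curves}

Fix a type and put $\dot\Sigma:=\Sigma\setminus\Gamma$. For $x\in\Gamma$, let
$\ell_x\ne0$ be the length of its chord multiplied by its sign. Given a complex
structure $j$ on $\Sigma$, the \emph{end} at $x$ has a coordinate
$\zeta=s+it\in[0,\infty)\times[0,1]$ for which $-e^{-\pi\zeta}$ is a holomorphic
chart centred at $x$.

A \emph{curve in $P$} consists of $j$ and a non-constant continuous map
$u\colon\Sigma\to P$ of finite area which is smooth and $J$-holomorphic on
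$\dot\Sigma$. We require $u|_{\partial\dot\Sigma}$ to have a continuous lift
$(u,z_u)$ to $\Lambda$. Each $x\in\Gamma$ must be sent to the double-point below
its chord, with $z_u(s+i)-z_u(s)\to\ell_x$. By Stokes' theorem the area equals
$\sum\ell_x$, so every curve has a puncture.

A \emph{curve in the symplectisation} is a $\wt J$-holomorphic map $\wt u=(a,u,z)$
on $\dot\Sigma$ with boundary on $\R\times\Lambda$, such that $u$ is a curve in $P$
and $a+iz-\ell_x\zeta$ converges on each end. We write
\[f:=a+iz,\qquad\nu:=\wt u^*(dr+i\lambda)=df+i\,u^*\theta.\]
The form $dr+i\lambda$ is complex linear for $\wt J$. The Cauchy-Riemann equation
for $\wt u$ is therefore the system
\begin{equation}\label{eq:cr}
(du)^{0,1}=0,\qquad\nu^{0,1}=0.
\end{equation}
The spaces $\M$ and $\wt\M$ consist of curves up to biholomorphisms that preserve
the labels.

\subsection{Local and asymptotic properties}

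We use the following known facts about a curve $u$ in $P$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f1} \cite[Theorems A and B]{RS} Consider an end, and let $T_0,T_1$ be the
tangent spaces at the double-point to the branches of $L$ along $t=0,1$. There are
$\mu>0$ and $0\ne v\in T_0$, with $e^{-\mu J}v\in T_1$, such that
$e^{\mu s}\partial_su\to e^{-\mu tJ}v$ uniformly in $t$. All derivatives of $u$ are
$O(e^{-\mu s})$.
\item\label{f2} The set of critical points of $u$ in $\dot\Sigma$ is finite, and so
is every fibre of $u$. See \cite[Lemma 2.4.1]{MS} for the interior,
\cite[Lemma 3.5]{La} for the boundary, and \ref{f1} for the ends.
\item\label{f3} \cite[Lemma 2.4.3]{MS} Let $x,x'$ be non-critical interior points,
and suppose that $(x,x')$ is a limit of other pairs $(y,y')$ with $u(y)=u(y')$. Then
$u\circ\sigma=u$ for a germ of a biholomorphism $\sigma$ with $\sigma(x)=x'$.
\end{enumerate}
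We also use \emph{unique continuation}: a solution of a linear Cauchy-Riemann
equation with bounded zeroth order term, on a connected surface, is zero if it
vanishes along a boundary arc. This follows from the similarity principle
\cite[Section 2.3]{MS} after extending by zero.

\subsection{The linearised operators}\label{sec:lin}

The exponents $\mu$ allowed by \ref{f1} form a discrete set disjoint from $\pi\Z$.
Fix $\delta\in(0,\pi)$ below all of them, and use Sobolev spaces with weight
$e^{\delta s}$ on the ends. Let $\mathcal B$ be the usual Banach manifold of maps $u$
of class $W^{1,4}_\delta$ with the above boundary conditions and limits. Let
$\wt{\mathcal B}$ consist of the pairs $(u,f)$ with $u\in\mathcal B$, where $f$ is
locally of class $W^{1,4}$, satisfies $\im f=z_u$ on the boundary, and
$f-\ell_x\zeta\in\C+W^{1,4}_\delta$ on each end. Let $\mathcal X$ be the space of
functions $h\colon\dot\Sigma\to\C$ that are locally of class $W^{1,4}$, real on the
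boundary, and in $\R+W^{1,4}_\delta$ on each end.

We record a tangent vector $(\xi,\dot f)$ of $\wt{\mathcal B}$ as $(\xi,h)$, where
$h:=\dot f+i\theta(\xi)$. Since $\Lambda$ is Legendrian, this identifies
$T\wt{\mathcal B}$ with $T\mathcal B\oplus\mathcal X$.

The complex structure varies in a Teichm\"uller slice $\mathcal T$ whose members
agree near $\Gamma$. The moduli spaces carry the topology of
$\mathcal T\times\mathcal B$ and $\mathcal T\times\wt{\mathcal B}$. We let $D$ be the
linearisation of the first equation in \eqref{eq:cr}, and $\wt D$ that of the
system. Both are Fredholm operators with values in $(0,1)$-forms of class
$L^4_\delta$. By Cartan's formula the variation of $\nu$ is
$dh+i\omega(\xi,du)$. Hence, for $y\in T_j\mathcal T$,
\begin{equation}\label{eq:lin}
\wt D(y,\xi,h)=\Bigl(D(y,\xi),\ \dbar h+i\,\omega(\xi,du)^{0,1}
+\tfrac i2\,\nu\circ y\Bigr).
\end{equation}

Any variation $y$ of $j$ supported away from $\Gamma$ is the sum of an element of
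$T_j\mathcal T$ and a Lie derivative $\mathcal L_vj$, where $v$ is tangent to
$\partial\Sigma$ and vanishes on $\Gamma$. On each end $v$ is a constant multiple of
$\partial_s$ up to $O(e^{-\pi s})$, so $d\wt u(v)$ is tangent to $\wt{\mathcal B}$.
By reparametrisation invariance, $(\mathcal L_vj,d\wt u(v))$ solves the linearised
equation. It follows that, for \emph{every} such $y$,
\begin{equation}\label{eq:slice}
J\,du\circ y\in\operatorname{image}D,\qquad
(J\,du\circ y,\ i\,\nu\circ y)\in\operatorname{image}\wt D.
\end{equation}

\section{Proof of Theorem \ref{thm:lift}}\label{sec:lift}

\begin{lemma}\label{lem:dbar}
The operator $\dbar\colon\mathcal X\to L^4_\delta$ is Fredholm with kernel $\R$.
Under the pairing $(\beta,\psi)\mapsto\im\int_\Sigma\beta\wedge\psi$, the annihilator
of its image is $\mathcal H$.
\end{lemma}

\begin{proof}
The asymptotic operator has spectrum $\pi\Z$, which does not contain $\delta$, so
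$\dbar$ is Fredholm. An element of the kernel is bounded. It extends by reflection
to the double of $\Sigma$, and is hence a real constant.

A $(1,0)$-form $\psi\in L^{4/3}_{-\delta}$ in the annihilator is holomorphic on
$\dot\Sigma$ and real along the boundary. On an end, reflection gives a Laurent
series $\psi=\sum_kc_ke^{-k\pi\zeta}d\zeta$ with $c_k\in\R$. Since $\delta<\pi$, only
terms with $k\ge0$ occur. Pairing with $\dbar$ of a real cut-off function of $s$
that equals $1$ far out on the end gives $c_0=0$. Thus $\psi$ extends over the
puncture. Conversely, $\mathcal H$ annihilates the image by Stokes' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
Suppose that $\im f=z_u$ on the boundary and that $f$ grows at most linearly on the
ends. As $\psi\in\mathcal H$ decays exponentially, Stokes' theorem gives
\begin{equation}\label{eq:per}
\Per(u)(\psi)=\im\int_\Sigma\nu\wedge\psi=\im\int_\Sigma\nu^{0,1}\wedge\psi.
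\end{equation}
In particular $\Per(u)=0$ whenever $u$ lifts.

Conversely, let $u$ be a curve with $\Per(u)=0$. On each end put
\[f_0(s+it):=\ell_xs+i(1-t)z_u(s)+it\,z_u(s+i),\]
and extend $f_0$ smoothly to $\dot\Sigma$ with $\im f_0=z_u$ on the boundary. By
\ref{f1} we have $(u,f_0)\in\wt{\mathcal B}$, and the corresponding form
$\nu_0^{0,1}$ lies in $L^4_\delta$. By \eqref{eq:per} and Lemma \ref{lem:dbar}, there
is $h\in\mathcal X$ with $\dbar h=-\nu_0^{0,1}$. Then $f=f_0+h$ defines a lift.
Elliptic estimates show that it is smooth and that all derivatives of
$f-\ell_x\zeta$ lie in $L^4_\delta$ on the ends. Two lifts differ by a bounded
holomorphic function that is real on the boundary, that is, by a real constant.

We have obtained a continuous bijection $\wt\M/\R\to\Per^{-1}(0)$. To see that the
inverse is continuous, take $f_0$ from a local section of the submersion
$\wt{\mathcal B}\to\mathcal B$, and take $h$ in a fixed closed complement of
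$\R\subset\mathcal X$. There $\dbar$ is injective with closed image, so $h$ depends
continuously on $(j,u)$.

If $\wt u$ is multiply covered, then so is $u$. If $u=u'\circ\varphi$, then
$\Per(u)(\varphi^*\psi)=\deg(\varphi)\Per(u')(\psi)$. So $u'$ has a lift $\wt u'$, and
$\wt u'\circ\varphi$ is a translate of $\wt u$ by uniqueness.

Finally, \eqref{eq:lin} shows that $\wt D$ is triangular, with diagonal entries $D$
and $\dbar$. The snake lemma and Lemma \ref{lem:dbar} give the exact sequence. Its
connecting map pairs the second component of $\wt D(y,\xi,0)$ with $\mathcal H$. The
spaces $\mathcal H$ form a smooth bundle over $\mathcal T$, because $\ker\dbar$ has
constant dimension. Hence \eqref{eq:per} shows that $\Per$ is smooth on
$\mathcal T\times\mathcal B$. Differentiating \eqref{eq:per} at a point where
$\nu^{0,1}=0$ identifies the connecting map with $d\Per$.
\end{proof}

\section{Generic Legendrian submanifolds}\label{sec:generic}

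When $n\ge2$ we will need the following two conditions.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} \emph{No $J$-holomorphic immersion of an open disc maps an arc into
$L\setminus\mathcal Q$.}
\item\label{g2} \emph{At each double-point, the tangent spaces of the two branches
satisfy $JT_0\cap T_1=0$.}
\end{enumerate}

When $n=1$, we fix a countable holomorphic atlas of the Riemann surface $(P,J)$. In
each chart we write $\omega=\frac i2\rho\,dw\wedge d\overline w$. Let
$U\subset\C\setminus\{0\}$ be a closed upper half-disc centred on $\R$. Let
$w(\zeta)$ be a holomorphic embedding of $U$ into a chart, smooth up to the boundary.
We call the arc $w(U\cap\R)$ \emph{exceptional} if some smooth $V\colon U\to\C$ solves
\begin{equation}\label{eq:exc}
\partial_{\overline\zeta}V=-\overline{w'}\Bigl(\frac1{2\zeta}
+V\,\frac{\rho_{\overline w}}{\rho}(w)\Bigr)\ \text{ on }U,
\qquad V=\overline{w'}\ \text{ on }U\cap\R.
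\end{equation}
This notion does not depend on $\Lambda$. The condition for $n=1$ is the following.
\begin{enumerate}[label=(G\arabic*),start=3]
\item\label{g3} \emph{No arc in $L\setminus\mathcal Q$ is real-analytic or
exceptional.}
\end{enumerate}

\begin{proposition}\label{prop:generic}
For a residual set of $\Phi\in\mathcal G$, the Legendrian submanifold $\Phi(\Lambda)$
satisfies \ref{g1} and \ref{g2} if $n\ge2$, and \ref{g3} if $n=1$.
\end{proposition}

For $H\in C_c^\infty(\Int K)$, define $X_H=J\nabla H$, so that
$\iota_{X_H}\omega=-dH$. The lift of $X_H$ on which $\lambda$ takes the value $H$
preserves $\lambda$. We denote its time-one map by $\Phi_H\in\mathcal G$.

\begin{lemma}\label{lem:osc}
Let $\mathcal C$ be a $C^\infty$-compact set of symplectic immersions $D^2\to P$ if
$n\ge2$, or of immersions $[0,1]\to P$ if $n=1$. Let $B\subset L\setminus\mathcal Q$
be a closed ball lying in a Darboux chart $(\bq,\bp)$ inside $\Int K$, in which
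$L=\{\bp=0\}$. Let $\mathcal A$ be the set of $\Phi\in\mathcal G$ such that
$v(C)\subset\phi(B)$ for some $v\in\mathcal C$ and some $C$. Here $C$ is a compact
connected set joining $0$ to $\partial D^2$ if $n\ge2$, and $C=[0,1]$ if $n=1$. Then
$\mathcal A$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
A Hausdorff limit of compact connected sets is connected, so $\mathcal A$ is closed.
To show that $\Phi$ is not an interior point, we replace $\mathcal C$ by
$\phi^{-1}\circ\mathcal C$ and assume that $\Phi=\mathrm{id}$.

\emph{The perturbation.} Choose $k_1,\dots,k_{2n}\in\R^n$ whose coordinates are
algebraically independent over $\Q$, and put
$\Theta(\bq):=-\sum_l\cos(k_l\cdot\bq)$. For $m\ge2$, let $H_\epsilon$ be
$\epsilon^{m+1}\Theta(\bq/\epsilon)$ multiplied by a fixed cut-off function that is
$1$ near $B$. Then $\Phi_{H_\epsilon}\to\mathrm{id}$ in $C^{m-1}$ as $\epsilon\to0$.
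With the convention $\omega=d\bq\wedge d\bp$, and for small $\epsilon$, the image of
$B$ lies in the graph
\begin{equation}\label{eq:graph}
\bp=\epsilon^m\nabla\Theta(\bq/\epsilon).
\end{equation}
Suppose that the identity is interior to $\mathcal A$. Then we can fix $m$ such that
$\Phi_{H_\epsilon}\in\mathcal A$ for all small $\epsilon$. Let
$v_\epsilon,C_\epsilon$ be corresponding maps and sets. We pass to subsequences
without comment, so $v_\epsilon\to v_0\in\mathcal C$. Near $0$ we write
$v_\epsilon=(\bq_\epsilon,\bp_\epsilon)$.

\emph{Coordinates.} Let $n\ge2$. Since $v_0$ is symplectic, some component of $\bp_0$
has non-zero differential at $0$. Let $\sigma$ be the same component of
$\bp_\epsilon$, and complete it to coordinates $(\tau,\sigma)$ by a fixed linear
function $\tau$. In these coordinates $v_\epsilon\to v_0$ smoothly on a fixed square
$[-c,c]^2$ inside $\Int D^2$. By \eqref{eq:graph}, $\sigma=O(\epsilon^m)$ on the part
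of $C_\epsilon$ in the square.

The connected set $C_\epsilon$ contains a point of the square with $\tau=0$, and it
leaves the square. So it cannot miss both a segment $\{\tau=\tau_-\}$ and a segment
$\{\tau=\tau_+\}$ with $\tau_-<0<\tau_+$. After possibly reversing $\tau$, it
contains a point $(\tau,\sigma_\epsilon(\tau))$ for every $\tau\in[0,c]$. In
particular $\bp_0(\tau,0)=0$ for these $\tau$, and hence
$e:=\partial_\tau\bq_0(0,0)\ne0$. Put $b:=\partial_\sigma\bp_0(0,0)\ne0$, and let
$\pr$ be the orthogonal projection to $b^\perp$.

If $n=1$, let $\tau$ be the given parameter, omit $\sigma$, and put
$\pr=\mathrm{id}$. Again $e\ne0$.

\emph{Rescaling.} Locally uniformly in $t\ge0$, and with
$\sigma=\sigma_\epsilon(\epsilon t)$, we have
\begin{align*}
\bq_\epsilon(\epsilon t,\sigma)&=\bq_\epsilon(0,0)+\epsilon te+o(\epsilon),\\
\bp_\epsilon(\epsilon t,\sigma)&=\bp_\epsilon(\epsilon t,0)+\sigma b+o(\epsilon^m).
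\end{align*}
We may assume that $k_l\cdot\bq_\epsilon(0,0)/\epsilon\to\vartheta_l$ modulo $2\pi$.
Now \eqref{eq:graph} gives
\[F_\epsilon(t):=\epsilon^{-m}\pr\bp_\epsilon(\epsilon t,0)\longrightarrow
F(t):=\sum_l\pr(k_l)\sin(\vartheta_l+t\,k_l\cdot e)\]
locally uniformly. The derivative of order $m+1$ of $F_\epsilon$ is $O(\epsilon)$.
Hence $F$ is a polynomial on $[0,\infty)$. Being bounded, it is constant.

\emph{The contradiction.} Any $n$ independent rational combinations of the $k_l$ form
a basis of $\R^n$, since their determinant is a non-zero rational polynomial in the
coordinates. Thus the $2n$ numbers $k_l\cdot e$ satisfy at most $n-1$ independent
rational relations. It follows that $|k_l\cdot e|$ takes at least $n+1$ different
non-zero values, and at least two of these are taken only once. Since $F$ is
constant, $\pr(k_l)=0$ for the two corresponding indices. If $n=1$ this says that
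$k_l=0$, and if $n\ge2$ it says that two of the $k_l$ are parallel. Both contradict
algebraic independence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Cover $L\setminus\mathcal Q$ by the interiors of countably many balls $B$ as in Lemma
\ref{lem:osc}. For $N\in\mathbb N$, consider the $J$-holomorphic maps $v$ from the
open disc of radius $2$ to $K$ with $1/N\le|dv|\le N$. Their restrictions to $D^2$
form a compact set $\mathcal C_N$, by elliptic bootstrapping. If \ref{g1} fails for
$\Phi(\Lambda)$, we restrict the offending disc to a small neighbourhood of a point
of the arc and rescale. This puts $\Phi$ in the set $\mathcal A$ of some pair
$(\mathcal C_N,B)$. So \ref{g1} is residual. If $n=1$, restricting further to $[0,1]$
takes care of the real-analytic arcs.

For the exceptional arcs, fix a compact subset of a chart, a half-disc $U$ with
rational centre and radius, and $N\in\mathbb N$. Consider the solutions of
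\eqref{eq:exc} with $w(U)$ in that subset, $|w'|\ge1/N$, and
$\|(w',V)\|_{C^1}\le N$. Along $\R$, the pair $(w',V)$ takes values in the totally
real plane $\{(W,\overline W)\}\subset\C^2$. By \eqref{eq:exc}, a $W^{k,4}$-bound on
this pair gives a $W^{k,4}$-bound on its $\dbar$-derivative. The elliptic boundary
estimate \cite[Appendix B.4]{MS} then gives a $W^{k+1,4}$-bound on any smaller
half-disc. The restrictions of these $w$ to the middle half of $U\cap\R$ thus lie in
a compact set of immersions. Every exceptional arc has a sub-arc in one of countably
many such sets, so \ref{g3} is residual by Lemma \ref{lem:osc}.

Condition \ref{g2} is open. For a linear symplectic map $A$, the condition
$JAT_0\cap AT_1=0$ is the non-vanishing of a real-analytic function on the connected
group $\mathrm{Sp}(2n)$. This function is not identically zero, as the group is
transitive on pairs of transverse Lagrangian planes. So the condition holds for some
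$A$ arbitrarily close to the identity. A small cut-off quadratic Hamiltonian at the
double-point realises such an $A$, which proves density.
\end{proof}

\section{The sheets of a primitive curve}\label{sec:sheets}

Let $u$ be a curve in $P$, and let $Z$ be the finite set consisting of $\mathcal Q$
and the critical values of $u$. Put
\[\Sigma^*:=\Sigma\setminus u^{-1}(Z),\qquad
\Sigma^\circ:=\Sigma^*\setminus\partial\Sigma.\]
Two points $x,x'\in\Sigma^\circ$ \emph{overlap} if $u\circ\sigma=u$ for a germ of a
biholomorphism with $\sigma(x)=x'$. This equivalence relation is closed in
$\Sigma^\circ\times\Sigma^\circ$ by \ref{f3}, and near $(x,x')$ it is the graph of
$\sigma$. Two paths in $\Sigma^\circ$ are \emph{companions} if they overlap at each
time. A companion of a given path is determined by any one of its points.

\begin{lemma}\label{lem:sep}
Let $u$ be primitive, and let $x_1,\dots,x_m\in\Sigma^\circ$, $m\ge2$, be distinct
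points that overlap. There are paths $c_k\colon[0,1]\to\Sigma^*$ starting at $x_k$,
which are companions on $[0,1)$, such that some but not all of the points $c_k(1)$
lie on $\partial\Sigma$.
\end{lemma}

\begin{proof}
Let $c\colon[0,1]\to\Sigma^\circ$ be a path and let $x'$ overlap $c(0)$. Suppose that
the maximal companion starting at $x'$ is only defined on $[0,\tau)$. Its cluster set
at $\tau$ is connected and lies in a finite fibre of $u$, so it is a single point of
$\Sigma^*$. This point lies on $\partial\Sigma$, since otherwise the companion would
extend.

Write $x\sim x'$ if the two points overlap and every path in $\Sigma^\circ$ starting
at either of them has a companion starting at the other. Suppose that
$x_1\not\sim x_2$. Choose a path from one of them that witnesses this, and follow its
companions from all the $x_k$ until the first of them reaches the boundary. This
gives the required paths. It remains to show that $u$ is multiply covered if the
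equivalence relation $\sim$ is non-trivial.

Concatenating paths shows that $\sim$ is preserved along companions. Since
$\Sigma^\circ$ is connected, all classes have the same cardinality $d\ge2$. Over a
simply connected open set they are given by $d$ local biholomorphisms
$\sigma_1,\dots,\sigma_d$. So $\Sigma^\circ\to\Sigma^\circ/{\sim}$ is a holomorphic
covering of degree $d$.

Apply this to the interior of a small half-disc centred at $x\in\partial\Sigma^*$.
By the cluster set argument, each $\sigma_k$ has a limit at $x$. Near that limit $u$
is an embedding, so $\sigma_k=u^{-1}\circ u$ extends to an embedding of a smaller
half-disc. It takes boundary to boundary, because a finite covering is proper. The
$d$ limits are distinct, because $u$ is locally injective. The covering therefore
extends to a covering $\Sigma^*\to S^*$ of bordered Riemann surfaces.

The double of $S^*$ is finitely covered by a closed Riemann surface with finitely many
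points removed. It is hence of the same kind, and both the covering and the
anti-holomorphic involution extend over the missing points. We get a holomorphic map
$\varphi\colon(\Sigma,\partial\Sigma)\to(S,\partial S)$ of degree $d$ to a compact
surface, and a continuous map $u'$ with $u=u'\circ\varphi$. Along the boundary
$\varphi$ is a local biholomorphism, and at the added interior points the
singularities of $u'$ are removable. So $u'$ is a curve, with punctures where its
boundary lift jumps, and $u$ is multiply covered.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $n\ge2$, assume \ref{g1}, and let $u$ be primitive. The points
$x\in\partial\Sigma^*$ with $u^{-1}(u(x))\cap\partial\Sigma=\{x\}$ form an open and
dense subset of $\partial\Sigma$.
\end{lemma}

\begin{proof}
We first show that no two distinct points overlap. Otherwise, Lemma \ref{lem:sep}
gives $x\in\partial\Sigma^*$ and $x'\in\Sigma^\circ$ which are a limit of overlapping
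pairs. Let $\Delta$ be an open disc around $x'$ whose closure lies in $\Sigma^\circ$
and is embedded by $u$. Let $U\subset\Sigma^*$ be a half-disc around $x$ with
$u(U)\cap u(\partial\Delta)=\emptyset$. The interior points of $U$ that overlap a
point of $\Delta$ form a non-empty, open and closed subset of $\Int U$. Hence
$u(U)\subset u(\Delta)$, which contradicts \ref{g1}.

The set in the statement is open. If it is not dense, Baire's theorem gives two
disjoint arcs in $\partial\Sigma^*$ that are embedded by $u$ with the same image. Near
a point of this image, choose coordinates $(\zeta,y)\in\C\times\C^{n-1}$ in which the
first adjacent half-disc is $\{\im\zeta\ge0,\ y=0\}$, and in which $J=i$ along that
half-disc. The second half-disc has the same tangent planes along the common arc. It
is thus the graph of a smooth function $Y$, over an upper or a lower half-disc, with
$Y|_\R=0$. As the graph is $J$-invariant,
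\[|\dbar Y|\le C\,|J(\zeta,Y(\zeta))-i|.\]

In the upper case this gives $|\dbar Y|\le C'|Y|$. So $Y=0$ by unique continuation,
and distinct points overlap, which we have excluded.

In the lower case it gives $|\dbar Y|\le C'|Y|+O(|t|^\infty)$, where $\zeta=s+it$. If
$Y=t^kY_k(s)+O(t^{k+1})$ with $k\ge1$, comparing terms of order $t^{k-1}$ shows that
$Y_k=0$. So $Y$ vanishes to infinite order along $\R$. The two half-discs then form a
smooth $J$-invariant surface containing an arc of $L$, contrary to \ref{g1}.
\end{proof}

When $n=1$, any two points of $\Sigma^\circ$ with the same image overlap. The next
lemma is our substitute for injective points.

\begin{lemma}\label{lem:trace}
Let $n=1$, assume \ref{g3}, and let $u$ be primitive. Let $x_1,\dots,x_m$, $m\ge1$, be
distinct points of $\Sigma^\circ$ with the same image $p$, and let $\sigma_k$ be the
local inverse of $u$ with $\sigma_k(p)=x_k$. If $\psi\in\mathcal H$ satisfies
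$\sum_k\sigma_k^*\psi=0$ near $p$, then $\psi=0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. For $m\ge2$, continue the
identity analytically along the paths of Lemma \ref{lem:sep}. Let $I$ be the set of
indices for which $c_k(1)$ is an interior point, so that $0<|I|<m$. Take a small disc
$\Delta$ around $u(c_1(1))\in L\setminus Z$ which $L$ cuts into two halves.

For $k\in I$, the continued inverse $\sigma_k$ is defined on all of $\Delta$. For
$k\notin I$, it is defined on the closed half that contains $u(c_1(\tau))$ for $\tau$
near $1$, and it maps $L\cap\Delta$ to $\partial\Sigma$. On that half,
\[\Psi:=\sum_{k\in I}\sigma_k^*\psi=-\sum_{k\notin I}\sigma_k^*\psi.\]
So $\Psi$ is holomorphic on $\Delta$ and real along $L$. If $\Psi\ne0$, a primitive of
$\Psi$ is a holomorphic chart near some point of $L$, and it maps $L$ into a
horizontal line. This contradicts \ref{g3}. Thus $\Psi=0$, and the induction
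hypothesis applies.
\end{proof}

\section{Transversality for lifted curves}\label{sec:trans}

\subsection{The universal linearised operator}

Let $H\in C_c^\infty(\Int K\setminus\mathcal Q)$. The derivative of the
Cauchy-Riemann operator of $\Phi_{\epsilon H}^*\wt J$ at $\epsilon=0$, evaluated on a
curve $\wt u$, is the compactly supported section
\begin{equation}\label{eq:var}
\wt D(0,\ X_H\circ u,\ iH\circ u).
\end{equation}
Here $\wt D$ is applied as a differential operator, as its argument need not satisfy
the boundary condition. We call $\wt u$ \emph{universally regular} if these sections
span $\coker\wt D$. For a curve in $P$ we make the same definition using
$D(0,X_H\circ u)$.

\begin{proposition}\label{prop:univ}
Assume \ref{g1} and \ref{g2} if $n\ge2$, and \ref{g3} if $n=1$. Then every primitive
curve, in $P$ or in the symplectisation, is universally regular.
\end{proposition}

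\begin{proof}
Consider a functional that annihilates the image of $\wt D$ and all the sections
\eqref{eq:var}. We must show that it is zero. Write it as
\[(\beta_1,\beta_2)\mapsto\im\int_\Sigma(\beta_1\wedge\eta+\beta_2\wedge\psi),\]
where $\eta$ and $\psi$ are $(1,0)$-forms, and $\eta$ has values in the complex dual
of $u^*TP$. For a curve in $P$, the argument is to be read with $\psi=0$ and with all
terms involving $\psi$ left out.

\emph{Step 1: The equations.} Testing against $\wt D(0,0,h)$ gives
$\psi\in\mathcal H$, by Lemma \ref{lem:dbar}. The pair $(\eta,\psi)$ solves the
formally adjoint equation, and it is smooth up to $\partial\dot\Sigma$ by elliptic
regularity. For any smooth compactly supported $(\xi,h)$, Stokes' theorem shows that
the value of the functional on $\wt D(0,\xi,h)$ is
\begin{equation}\label{eq:green}
\im\int_{\partial\Sigma}\bigl(\eta(\xi)+h\psi\bigr).
\end{equation}
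Let $\langle\cdot,\cdot\rangle:=\omega(\cdot,J\cdot)-i\omega$ be the Hermitian metric.
In a holomorphic coordinate $\zeta=s+it$ that is real on the boundary, write
\[\eta=\langle\cdot,N\rangle\,d\zeta,\qquad\psi=g\,d\zeta.\]
Since \eqref{eq:green} vanishes when $(\xi,h)$ satisfies the boundary condition, $N$
is tangent to $L$ along the boundary. Inserting $\xi=J\nabla H$ and $h=iH$ gives
\begin{equation}\label{eq:ham}
\int_{\partial\Sigma}\bigl(dH(N)+H(u)\,g\bigr)\,ds=0
\quad\text{for all }H\in C_c^\infty(\Int K\setminus\mathcal Q),
\end{equation}
where the integrand is independent of the coordinate. Testing against
\eqref{eq:slice} gives the pointwise identity
\begin{equation}\label{eq:tan}
\langle\partial_su,N\rangle+\nu(\partial_s)\,g=0,
\end{equation}
in any holomorphic coordinate. On the boundary we have $\nu(\partial_s)=\partial_sa$.

\emph{Step 2: The case $n\ge2$.} Apply \eqref{eq:ham} to functions supported near the
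image of a point given by Lemma \ref{lem:inj}. Those that vanish on
$u(\partial\Sigma)$ show that $N=\kappa\,\partial_su$ on the boundary near that point,
for a real function $\kappa$. The remaining ones then show that $\partial_s\kappa=g$.
By density and \eqref{eq:tan}, the identities
\begin{equation}\label{eq:ode}
N=\kappa\,\partial_su,\qquad\partial_s\kappa=g,\qquad
\kappa\,|\partial_su|^2=-g\,\partial_sa
\end{equation}
hold at all non-critical points of $\partial\dot\Sigma$.

Suppose that $\psi\ne0$, and consider the side $t=0$ of an end. As $s\to\infty$ we
have
\[g\sim c_1e^{-k\pi s},\qquad|\partial_su|^2\sim c_2e^{-2\mu s},\qquad
\partial_sa\to\ell_x,\]
with an integer $k\ge1$ and non-zero constants $c_1,c_2,\ell_x$. The last identity in
\eqref{eq:ode} gives $\kappa\sim c_3e^{(2\mu-k\pi)s}$ with $c_3\ne0$. On the other
hand, \eqref{eq:ode} shows that
\[\partial_s\log|\kappa|=-|\partial_su|^2/\partial_sa\]
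is integrable at infinity, so $\kappa$ has a finite non-zero limit. Hence
$\mu=k\pi/2$, and $e^{-\mu J}$ is $\pm1$ or $\pm J$. By \ref{f1}, either
$T_0\cap T_1\ne0$ or $JT_0\cap T_1\ne0$. The first contradicts chord-genericity, and
the second contradicts \ref{g2}.

Thus $\psi=0$. Now \eqref{eq:ode} gives $\eta=0$ along the boundary, and therefore
everywhere by unique continuation.

\emph{Step 3: The case $n=1$.} No component of $P$ is compact, since $\omega$ is
exact. The compact set $u(\Sigma)$ has interior points, and a finite set cannot
separate a surface. So $u(\Sigma)$ has a frontier point $p\notin Z$. By the open
mapping theorem, all preimages of $p$ lie on $\partial\Sigma$. The half-discs around
them all cover the same side of $L$, as $p$ would otherwise be interior to
$u(\Sigma)$. Hence the preimage of a small disc $\Delta\subset\Int K$ around $p$ is
the disjoint union of the images of local inverses
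$\sigma_1,\dots,\sigma_m\colon\Delta^+\to\Sigma$, all defined on the same closed half
$\Delta^+$ of $\Delta$. In a chart $w$ of the fixed atlas, write
\[\sum_k\sigma_k^*\eta=E\,dw\otimes dw,\qquad\sum_k\sigma_k^*\psi=G\,dw.\]
On each sheet \eqref{eq:lin} reads
$\wt D(0,\xi,h)=(\xi_{\overline w},\,h_{\overline w}-\frac12\rho\xi)\,d\overline w$.
Adding up the adjoint equations, we get
\begin{equation}\label{eq:adj}
G_{\overline w}=0,\qquad E_{\overline w}=-\tfrac12\rho\,G.
\end{equation}

Suppose that $G\not\equiv0$. Then $G\ne0$ at some point of $L\cap\Delta$. Near this
point a primitive $\zeta$ of $G\,dw$ is a holomorphic coordinate on $\Delta^+$, and we
take it to be real on $L$. After possibly changing the sign of $(\eta,\psi)$, it has
values in the upper half-plane. Let $w(\zeta)$ be its inverse, so that $Gw'=1$.

In this coordinate the summed forms have $g=1$. Along the boundary they have
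$N=\kappa w'$ with $\kappa$ real, that is, $Ew'=\kappa\rho\,\overline{w'}$. Identity
\eqref{eq:ham} gives $\partial_s\kappa=1$. We add a real constant to $\zeta$ so that
$\kappa=s$, and we restrict to a half-disc $U$ that does not contain $0$. The function
\[V:=\frac{E(w)\,w'}{\zeta\,\rho(w)}\]
equals $\overline{w'}$ on $U\cap\R$. By \eqref{eq:adj},
\[\partial_{\overline\zeta}V=\frac{|w'|^2}{\zeta}
\Bigl(-\frac G2-\frac{E\rho_{\overline w}}{\rho^2}\Bigr)
=-\overline{w'}\Bigl(\frac1{2\zeta}+V\frac{\rho_{\overline w}}\rho\Bigr).\]
So $L$ contains an exceptional arc, contrary to \ref{g3}.

Thus $G\equiv0$. Lemma \ref{lem:trace}, applied at an interior point of $\Delta^+$,
gives $\psi=0$. Since $n=1$, identity \eqref{eq:tan} now shows that $\eta=0$ wherever
$du\ne0$, and hence everywhere.
\end{proof}

\begin{remark}\label{rem:auto}
Identity \eqref{eq:tan} only uses that the functional annihilates the image of the
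linearised operator. With $\psi=0$, it thus recovers the known fact that every curve
in $P$ is regular when $n=1$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\Phi$ in the intersection of the residual sets of Proposition
\ref{prop:generic} and Lemma \ref{lem:sard}. Note that $K$ is also a neighbourhood of
$\phi(L)$. By Proposition \ref{prop:univ}, every primitive curve for $\Phi(\Lambda)$
is universally regular, and hence regular. This proves (1) and (2).

A primitive curve has no automorphisms, since an automorphism would make the relation
$\sim$ in the proof of Lemma \ref{lem:sep} non-trivial. Both moduli spaces are
therefore manifolds near such a curve. The exact sequence of Theorem \ref{thm:lift}
shows that $d\Per$ is onto at a primitive zero of $\Per$, with kernel
$\ker\wt D/\R$. So the homeomorphism of that theorem is a diffeomorphism there, which
proves (3).\qed

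\appendix
\section{}

The conditions of Section \ref{sec:generic} are only residual in the
$C^\infty$-topology. We therefore use the following form of the standard Sard-Smale
argument, which needs no Banach manifold of perturbations.

\begin{lemma}\label{lem:sard}
For a residual set of $\Phi\in\mathcal G$, every universally regular curve for
$\Phi(\Lambda)$, in $P$ or in the symplectisation, is regular.
\end{lemma}

\begin{proof}
Pulling back by $\Phi$, we keep $\Lambda$ fixed and use $\phi^*J$ and its cylindrical
lift $\Phi^*\wt J$. Countably many types, slices and weights suffice for all curves,
and each weight is admissible for an open set of $\Phi$. We may thus work in a single
separable Banach manifold $\mathcal T\times\mathcal B$ or
$\mathcal T\times\wt{\mathcal B}$, with Cauchy-Riemann sections $S_\Phi$.

Let $x_0$ be a universally regular zero of $S_{\Phi_0}$. Choose a finite-dimensional
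space $\mathcal E$ of Hamiltonians whose variations span the cokernel. In a local
trivialisation, the map
\[(H,x)\mapsto S_{\Phi\circ\Phi_H}(x),\qquad H\in\mathcal E,\]
is smooth near $(0,x_0)$, and it depends continuously on $\Phi$ in the $C^1$-norm. Let
$\pr$ be a bounded projection onto $\ker dS_{\Phi_0}(x_0)$. There are an open
neighbourhood $O$ of $\Phi_0$ and a closed ball $B$ around $x_0$ such that, for all
$\Phi\in O$:
\begin{enumerate}[label=(\alph*)]
\item the above map is a submersion for $H$ small and $x$ near $B$;
\item $\|x-x'\|\le C\bigl(\|S_\Phi(x)-S_\Phi(x')\|+\|\pr(x-x')\|\bigr)$ for
$x,x'\in B$.
\end{enumerate}
Indeed, surjectivity is an open condition, and (b) follows from the corresponding
estimate for $dS_{\Phi_0}(x_0)$ by the mean value inequality.

Let $O'$ be the set of $\Phi\in O$ for which $S_\Phi$ has a non-regular zero in $B$.
If $\Phi_k\to\Phi$ in $O$, then by (b) any zeros $x_k\in B$ of $S_{\Phi_k}$ have a
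convergent subsequence. So $O'$ is closed in $O$. By (a), the zeros $(H,x)$ form a
finite-dimensional manifold for each $\Phi\in O$. Sard's theorem for its projection to
$\mathcal E$ gives arbitrarily small $H$ with $\Phi\circ\Phi_H\notin O'$. So $O'$ is
nowhere dense.

The universally regular pairs $(\Phi_0,x_0)$ form a second countable space, which is
therefore covered by countably many of the sets $O\times\Int B$. The complement of the
union of the corresponding sets $O'$ is the required residual set.
\end{proof}

\end{document}
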